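\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ran}{range}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}

\title{Residual-triggered Sensor Schedules for Exact and Order-optimal Remote State Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stochastic event triggers of Han et al. admit an exact Kalman-form MMSE estimator because they make silence act as a noisy measurement. We find a second mechanism with an exact estimator. The sensor still sends raw measurements, but selects them so that each received one has a reduced noise covariance. Unlike the first mechanism, this one survives packet drops. We prove that there is no third: any causal schedule that leaves a Gaussian posterior, with a covariance that does not depend on the value just received, is equivalent at each step to one of the two. For a detectable system sampled with period $h$, the new trigger at communication rate $\gamma$ comes within $O(h/\gamma)$ of the error of the full-rate Kalman filter. This order is optimal among all schedules, even those with arbitrary packet contents. Every trigger that ignores the past unsent measurements, stochastic or deterministic, stays a constant away.
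\end{abstract}

\section{Introduction}

A wireless sensor can usually take measurements far more often than it can afford to transmit them. A rule for choosing which ones to send to a remote estimator should meet three requirements:
\begin{enumerate}
\item The minimum mean squared error (MMSE) estimator should be computable exactly, at a fixed cost per step.
\item It should remain so when the channel drops packets.
\item The error should be close to the least that the communication rate allows.
\end{enumerate}

Wu et al.~\cite{wu13} compared the innovation with a deterministic threshold. He et al.~\cite{he19} derived the exact estimator for such a rule, but its cost grows with time. Han et al.~\cite{han15} met the first requirement by letting the sensor stay silent with a probability that is a Gaussian function of the measurement or the innovation. Their construction has been extended to several sensors~\cite{weer16}, to other reference points~\cite{shi16,schmitt19}, and to weights computed from the posterior~\cite{hu23}. In all of these works the benefit of triggering lies in what silence reveals. This conflicts with the second requirement, since silence cannot be told from a drop. Kung et al.~\cite{kung20} proved a nonexistence result for Gaussianity-preserving triggers under Bernoulli drops. Xu et al.~\cite{xu20} showed that the triggers of~\cite{han15} then lead to a Gaussian mixture of exponentially growing size.

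A separate body of work lets the sensor transmit the state itself or a local estimate of it. Optimal sampling rules are known for scalar processes~\cite{astrom02,rabi12,chak17}, and stochastic triggers for local estimates were studied in~\cite{wu16,demirel}. Sending the local estimate generally gives a smaller error, because a packet then summarizes the measurements that were withheld.

We keep the model of~\cite{han15}, in which a packet contains the current raw measurement and nothing else, and we let the decision depend on the withheld measurements. The sensor waits for a measurement that happens to agree with its local estimate and transmits that one. This is a form of rejection sampling, whose use for conveying information is known from channel simulation~\cite{harsha10}. Our contributions are as follows.
\begin{enumerate}
\item We extend Theorems 1 and 2 of~\cite{han15} to a class that contains a new \emph{residual trigger}. Its MMSE estimator is a Kalman filter with a noise covariance smaller than that of the sensor, and it is exact under packet drops (Theorem~\ref{thm:filter}).
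\item We prove that this class is complete among schedules with arbitrary memory whose estimator is of Kalman type (Theorem~\ref{thm:complete}).
\item We bound from below the error of every memoryless trigger, including those of~\cite{han15,wu13,hu23}, and the error of every schedule (Theorems~\ref{thm:memoryless} and~\ref{thm:lower}).
\item We design a residual-triggered schedule that meets the second bound up to a constant factor, in any dimension and for stable or unstable dynamics (Theorem~\ref{thm:design}).
\item For a random walk and a lossy channel we find the exact asymptotic optimum over schedules of Kalman type (Proposition~\ref{prop:walk}).
\end{enumerate}

Section~\ref{sec:setup} describes the model. Section~\ref{sec:mmse} derives the estimator and proves completeness. Section~\ref{sec:perf} gives the lower bounds, and Section~\ref{sec:design} the matching design. Section~\ref{sec:ex} treats the random walk. The lemmas are proved in the Appendix.

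\textit{Notation:} $X'$, $X^+$ and $\|X\|$ are the transpose, pseudoinverse and spectral norm of $X$. Symmetric matrices are compared in the positive semidefinite order. $|x|$ is the Euclidean norm, and $(t)_+=\max(t,0)$. The \emph{precision} of a Gaussian law is the inverse of its covariance on its support.

\section{Problem Setup}\label{sec:setup}

The process and the sensor obey
\begin{equation}
x_{k+1}=Ax_k+w_k,\qquad y_k=Cx_k+v_k,
\end{equation}
with $x_k\in\mathbb R^n$ and $y_k\in\mathbb R^m$. The vectors $x_0,w_k,v_k$ are independent, centered and Gaussian, with positive definite covariances $\Sigma_0^-,Q,R$. The pair $(A,C)$ is detectable.

We write $\gamma_k=1$ if $y_k$ is transmitted and $\gamma_k=0$ otherwise. A transmitted packet arrives with probability $\lambda\in(0,1]$, independently of everything else, and $\delta_k$ is the indicator of an arrival. The model of~\cite{han15} has $\lambda=1$. The estimator knows
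\[
\I_k=\{\delta_0,\dots,\delta_k,\delta_0y_0,\dots,\delta_ky_k\},\qquad \I_{-1}=\emptyset .
\]
The sensor knows $\I_{k-1}$ at time $k$. This is automatic for $\lambda=1$ and needs a one-bit acknowledgment otherwise. Let $\hat x_k^-,P_k^-$ and $\hat x_k,P_k$ be the conditional mean and covariance of $x_k$ given $\I_{k-1}$ and $\I_k$, respectively. Put $z_k=y_k-C\hat x_k^-$ and $S_k=CP_k^-C'+R$.

\begin{definition}
Let $\zeta_0,\zeta_1,\dots$ be private i.i.d. uniform variables on $[0,1]$. A \emph{schedule} makes $\gamma_k$ a measurable function of $y_0,\dots,y_k$, $\zeta_0,\dots,\zeta_k$ and $\I_{k-1}$. It is \emph{memoryless} if it uses only $y_k$, $\zeta_k$ and $\I_{k-1}$. It is of \emph{Kalman type} if, for every $k$, the law of $x_k$ given $\I_k$ is Gaussian and $P_k$ is a function of $(\I_{k-1},\delta_k)$.
\end{definition}

A memoryless schedule may thus use everything that the estimator has received.

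The sensor can run the standard Kalman filter~\cite{anderson79} on all its measurements. Denote its estimate by $\check x_k$ and its prior and posterior covariances by $\Sigma_k^-,\Sigma_k$, with limits $\Sigma^-,\Sigma$. Let $\mathcal F_k$ be generated by the measurements, the $\zeta_j$ and the channel outcomes up to time $k$. Then
\begin{equation}\label{eq:indep}
x_k-\check x_k\sim\mathcal N(0,\Sigma_k)\ \text{ is independent of }\mathcal F_k .
\end{equation}
Dividing characteristic functions shows that, conditionally on any part of $\mathcal F_k$, $x_k$ is Gaussian if and only if $\check x_k$ is. Their means agree and their covariances differ by $\Sigma_k$.

A schedule has \emph{rate at most} $\gamma$ if $\limsup_T\frac1T\sum_{k<T}\E\gamma_k\le\gamma$. Its \emph{excess error} is
\[
\mathcal D=\limsup_{T\to\infty}\frac1T\sum_{k<T}\E|x_k-\hat x_k|^2-\tr\Sigma .
\]
We ask which schedules are of Kalman type, and how small they can make $\mathcal D$ at a given rate.

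\section{MMSE Estimator Design}\label{sec:mmse}

\subsection{Innovation and Residual Triggers}

Define
\begin{align*}
G_k&=\Sigma_k^{-1}-(P_k^-)^{-1},& V_k&=R-CG_k^+C',\\
\eta_k&=G_k^+\Sigma_k^{-1}(\check x_k-\hat x_k^-),& r_k&=z_k-C\eta_k .
\end{align*}
The matrix $G_k$ is the information that the sensor has and the estimator lacks. We call $r_k$ the \emph{residual}. The next lemma shows that it is the part of the innovation which is unrelated to the local estimate.

\begin{lemma}\label{lem:decomp}
Suppose that $k=0$ or that $x_{k-1}$ is Gaussian given $\I_{k-1}$. Conditionally on $\I_{k-1}$, the vector $(x_k,\eta_k,r_k)$ is Gaussian, and:
\begin{enumerate}
\item $\eta_k$ is centered and nondegenerate on $\ran G_k$, and $\check x_k-\hat x_k^-=\Sigma_kG_k\eta_k$;
\item $r_k\sim\mathcal N(0,V_k)$ is independent of $(x_k,\eta_k)$;
\item $C\eta_k-C(x_k-\hat x_k^-)$ is independent of $x_k$ and has covariance $R-V_k$.
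\end{enumerate}
\end{lemma}

We consider two triggers. Their parameters $\alpha_k\in[0,1]$, $c_k\in\mathbb R^m$ and $Y_k,Z_k\ge0$ may be any functions of $\I_{k-1}$.
\begin{enumerate}
\item \emph{Innovation trigger} (for $\lambda=1$ only): $\gamma_k=0$ if and only if
\begin{equation}\label{eq:inn}
\zeta_k\le\alpha_k\exp\big(-\tfrac12(z_k-c_k)'Y_k(z_k-c_k)\big).
\end{equation}
\item \emph{Residual trigger}: $\gamma_k=1$ if and only if
\begin{equation}\label{eq:res}
\zeta_k\le\alpha_k\exp\big(-\tfrac12r_k'Z_kr_k\big).
\end{equation}
In this case we set $c_k=0$.
\end{enumerate}
With $\alpha_k=1$, the choices $c_k=-C\hat x_k^-$ and $c_k=0$ in \eqref{eq:inn} give the open-loop and closed-loop schedules of~\cite{han15}. Other values of $c_k$ and $\alpha_k$ occur in~\cite{shi16,hu23}. Rule \eqref{eq:res} works in the opposite direction: it transmits when its statistic is \emph{small}.

\begin{theorem}\label{thm:filter}
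Suppose that at each step the sensor uses \eqref{eq:inn} or \eqref{eq:res}, the choice being a function of $\I_{k-1}$. Then the schedule is of Kalman type. Starting from $\hat x_0^-=0$ and $P_0^-=\Sigma_0^-$, the MMSE estimator is as follows.

Time update:
\[
\hat x_k^-=A\hat x_{k-1},\qquad P_k^-=AP_{k-1}A'+Q .
\]
Measurement update:
\begin{align*}
\hat x_k&=\hat x_k^-+K_k\big(\delta_kz_k+(1-\delta_k)c_k\big),\\
P_k&=(I-K_kC)P_k^- .
\end{align*}
Under the innovation trigger,
\[
K_k=P_k^-C'\big[\delta_kS_k^{-1}+(1-\delta_k)(I+Y_kS_k)^{-1}Y_k\big].
\]
Under the residual trigger, for any $\lambda\in(0,1]$,
\begin{align}
K_k&=\delta_kP_k^-C'(CP_k^-C'+\tilde R_k)^{-1},\nonumber\\
\tilde R_k&=R-V_k+V_k(I+Z_kV_k)^{-1},\label{eq:Rt}
\end{align}
where $0<\tilde R_k\le R$, and
\begin{equation}\label{eq:prob}
\Pr(\gamma_k=1\mid\I_{k-1})=\alpha_k\det(I+V_kZ_k)^{-1/2}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
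We use induction on $k$. The time update holds because $w_{k-1}$ is independent of $(x_{k-1},\I_{k-1})$. Condition on $\I_{k-1}$ and drop the index $k$.

\emph{Innovation trigger.} This is the computation of~\cite{han15}. Write $x-\hat x^-=P^-C'S^{-1}z+e$, where $e$ is Gaussian and independent of $(z,\zeta)$. An arrival reveals $z$ and gives the usual update. Given silence, $z$ is Gaussian with covariance $S(I+YS)^{-1}$ and mean $S(I+YS)^{-1}Yc$, and is still independent of $e$. Substitution gives the stated gain.

\emph{Residual trigger.} By Lemma~\ref{lem:decomp}, $(r,\gamma,\delta)$ is independent of $(x,\eta)$. Hence $\delta=0$ leaves the law of $x$ unchanged, whether it was caused by silence or by a drop. Integrating \eqref{eq:res} against $\mathcal N(0,V)$ gives \eqref{eq:prob}. Given $\delta=1$, the pair $(x,\eta)$ keeps its law, and $r$ is independent of it with law $\mathcal N(0,V(I+ZV)^{-1})$. Thus, given $\delta=1$,
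\[
z=C(x-\hat x^-)+\big[C\eta-C(x-\hat x^-)\big]+r
\]
is a linear observation of $x$ in independent Gaussian noise of covariance $\tilde R$. Finally, $V(I+ZV)^{-1}$ lies between $0$ and $V$ and has the same kernel as $V$. Since $R-V\ge0$ and $R>0$, this gives $0<\tilde R\le R$.
\end{IEEEproof}

\begin{remark}
For $m=1$ and $V_k>0$, take $\alpha_k=1$ and $Z_k=(\gamma^{-2}-1)/V_k$. The sensor transmits with probability $\gamma$, and $\tilde R_k=CG_k^+C'+\gamma^2V_k$. When much information has been withheld, the first term is small. One packet is then worth about $\gamma^{-2}$ ordinary measurements, although only about $\gamma^{-1}$ steps are spent waiting for it.
\end{remark}

\subsection{Completeness of the Two Triggers}

\begin{theorem}\label{thm:complete}
Consider any schedule of Kalman type and any time $k$. For almost every value of $\I_{k-1}$, there is a trigger \eqref{eq:inn} or \eqref{eq:res} that produces the same conditional law of $(\gamma_k,\delta_k,P_k)$. If $\lambda<1$, it can be taken to be a residual trigger. If in addition the schedule is memoryless, one can take $Z_k=0$.
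\end{theorem}

The proof uses the following elementary lemma.

\begin{lemma}\label{lem:tilt}
Let $u$ be Gaussian with precision $\Pi>0$ on an affine space, and let $t$ take values in $[0,1]$, with $\E t(u)>0$. If reweighting the law of $u$ by $t$ gives a Gaussian law, then its precision is $\Pi+\Lambda$ with $\Lambda\ge0$, and almost everywhere
\[
t(u)=\alpha\exp\big(-\tfrac12(u-u_0)'\Lambda(u-u_0)\big)
\]
for some $u_0$ and $\alpha\le1$. Under any Gaussian law with precision $\tilde\Pi>0$ on the same space, $\E t\le\det(I+\tilde\Pi^{-1}\Lambda)^{-1/2}$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:complete}]
Condition on $\I_{k-1}$ and drop the index. Let $\Gamma$ be the covariance of $\eta$ on $\ran G$, and define
\[
t(\eta,r)=\Pr(\gamma=1\mid\eta,r),\qquad a(\eta)=\Pr(\gamma=1\mid\eta).
\]
By \eqref{eq:indep} and Lemma~\ref{lem:decomp}, $\eta$ is Gaussian given $\I_k$, and its posterior covariance and $P_k$ determine each other. If $a=0$, use \eqref{eq:res} with $\alpha=0$. Assume from now on that $\E a>0$.

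Given $z$, the vector $\eta$ is Gaussian on a translate of
\[
E_0=\{u\in\ran G:\ Cu\in\ran V\}.
\]
Its precision is the form $\Pi_1$, where $\Pi_\sigma$ denotes the restriction of $\sigma^{-2}\Gamma^{-1}+C'V^+C$ to $E_0$. An arrival reweights this law by $t(\eta,z-C\eta)$. For almost every $z$, this function therefore either vanishes or has the form in Lemma~\ref{lem:tilt}. The form $\Lambda\ge0$ on $E_0$ is the same for all such $z$, because $P_k$ does not depend on the value received.

Let $\E_\sigma$ denote expectation when $\eta\sim\mathcal N(0,\sigma^2\Gamma)$ and, independently, $r\sim\mathcal N(0,V)$. This law has the same null sets as the true one. Under it, $\eta$ given $z$ lives on the same affine space and has precision $\Pi_\sigma$. Lemma~\ref{lem:tilt} gives
\begin{equation}\label{eq:key}
\E_\sigma a\le\det(I+\Pi_\sigma^{-1}\Lambda)^{-1/2}\qquad(\sigma\ge1).
\end{equation}
The right side is nonincreasing in $\sigma$. We distinguish two cases.

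\emph{1) $a$ is not almost everywhere constant.} The event $\delta=0$ reweights the law of $\eta$ by $1-\lambda a$. Lemma~\ref{lem:tilt} applies to this function with a nonzero quadratic form, so $\E_\sigma(1-\lambda a)\to0$ as $\sigma\to\infty$. By \eqref{eq:key}, this forces $\lambda=1$ and $\Lambda=0$. Hence $t$ is a function of $z$ alone, and an arrival gives the usual Kalman update.

Write $x-\hat x^-=Kz+e$ with $K=P^-C'S^{-1}$. The Gaussian vector $e$ is independent of $(z,\gamma)$. Since $x$ is Gaussian given silence, so is $Kz$, by division of characteristic functions. Lemma~\ref{lem:tilt} on $\ran K$ shows that $\Pr(\gamma=0\mid Kz)$ has the form of the right side of \eqref{eq:inn}. That trigger gives the same joint law of $(\gamma,Kz)$, and hence of $(\gamma,\delta,P_k)$.

\emph{2) $a$ equals a constant $p>0$.} Then $\delta=0$ produces no update. Suppose that $u'\Lambda u>0$ for some $u\in E_0\cap\ker C$. Since $u'\Pi_\sigma u=O(\sigma^{-2})$, the right side of \eqref{eq:key} tends to zero, which contradicts $p>0$. Thus $u'\Lambda u=\mu(Cu)$ for a nonnegative quadratic form $\mu$ on $CE_0\subset\ran V$.

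Give $\ran V$ the inner product defined by $V^+$. Extend $\mu$ to $\ran V$ by orthogonal projection onto $CE_0$, and then to a form $Z\ge0$ on $\mathbb R^m$. As $\sigma\to\infty$, the precision of $C\eta$ given $z$ tends to the restriction of $V^+$ to $CE_0$. In an orthonormal basis of $\ran V$ adapted to $CE_0$, the limit of \eqref{eq:key} therefore reads
\[
p\le\det(I+VZ)^{-1/2}.
\]
By \eqref{eq:prob}, some $\alpha\le1$ makes \eqref{eq:res} transmit with probability $p$. On arrival it adds $C'ZC=\Lambda$ to the precision of $\eta$ on $E_0$, so it gives the same $P_k$.

If $\lambda<1$, only the second case can occur. For a memoryless schedule $t$ depends only on $z$, so $\Lambda=0$ and we may take $Z=0$.
\end{IEEEproof}

\begin{remark}
At a given step, a schedule of Kalman type can make silence informative or make an arrival more precise, but not both. Drops rule out the first option, even for a sensor with memory. For memoryless triggers nothing then remains, in agreement with~\cite{kung20}. The second option is unaffected.
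\end{remark}

\section{Performance Analysis}\label{sec:perf}

\subsection{Memoryless Schedules}

Let $\Sigma[W]$ be the steady-state posterior covariance of the Kalman filter with measurement noise covariance $W$, so that $\Sigma=\Sigma[R]$. For a standard normal variable $\xi$, define
\[
\rho(p)=\E\big[\xi^2\mathbf 1_{|\xi|>t}\big],\quad\text{where }\Pr(|\xi|>t)=p .
\]
Since $\rho'(p)=t^2$, the function $\rho$ increases concavely from $\rho(0)=0$ to $\rho(1)=1$. We also use the map $\Psi(J)=(AJ^{-1}A'+Q)^{-1}$. It is increasing and concave, because
\begin{equation}\label{eq:var}
x'\Psi(J)x=\min_u\big[u'Ju+(x-Au)'Q^{-1}(x-Au)\big].
\end{equation}

\begin{theorem}\label{thm:memoryless}
For every system, every memoryless schedule of rate at most $\gamma\in(0,1]$ satisfies
\[
\mathcal D\ge\tr\Sigma\big[R/\rho(\lambda\gamma)\big]-\tr\Sigma .
\]
\end{theorem}

\begin{IEEEproof}
We use the van Trees inequality~\cite{gill95}. If $X$ has a Gaussian prior with precision $J$ and a smooth likelihood with finite expected Fisher information $J_F$, then the mean squared error matrix of any estimator of $X$ is at least $(J+J_F)^{-1}$.

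Take $X=(x_0,\dots,x_k)$. For a memoryless schedule, the likelihood of $\I_k$ is a product whose $j$th factor depends on $X$ only through $x_j$. This factor is a multiple of the Gaussian density of $y_j$, or the integral of that density against a bounded function. It is smooth, with logarithmic gradient $C'R^{-1}\bar v_j$, where $\bar v_j=\E[v_j\mid X,\I_j]$. Given $X$, the $\bar v_j$ are martingale differences, so $J_F$ is block diagonal.

Condition on $(X,\I_{j-1})$, and let $p$ be the probability of an arrival at time $j$. For a unit vector $u$, put $\xi=u'R^{-1/2}v_j$ and $\bar\xi=\E[\xi\mid\delta_j=0]$. An arrival reveals $\xi$, so
\[
\E(u'R^{-1/2}\bar v_j)^2=1-\E\big[(\xi-\bar\xi)^2\mathbf 1_{\delta_j=0}\big]\le\rho(p).
\]
The inequality holds because $|\xi-\bar\xi|$ stochastically dominates $|\xi|$ and the event $\delta_j=0$ has probability $1-p$. By concavity, the $j$th block of $J_F$ is at most $\rho(\E\delta_j)C'R^{-1}C$. Hence $\E P_k\ge J_k^{-1}$, where
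\[
J_k=\Psi(J_{k-1})+\rho(\E\delta_k)C'R^{-1}C ,
\]
with $(\Sigma_0^-)^{-1}$ in place of $\Psi(J_{-1})$.

We now average in information form, as in the covariance lower bound of~\cite{han15}. The $J_k$ are bounded, since $\Psi\le Q^{-1}$. Let $J$ be a limit point of their time averages. If $J$ is singular, convexity of the inverse gives $\mathcal D=\infty$. Otherwise it gives $\mathcal D+\tr\Sigma\ge\tr J^{-1}$, and concavity of $\Psi$ and $\rho$ gives
\[
J\le\Psi(J)+\rho(\lambda\gamma)C'R^{-1}C .
\]
Iterate this increasing map. Convergence of the Riccati recursion~\cite{anderson79} yields $J\le\Sigma[R/\rho(\lambda\gamma)]^{-1}$.
\end{IEEEproof}

\subsection{Arbitrary Schedules}\label{sec:fast}

To compare schedules when measurements are plentiful, we sample a continuous-time system with period $h$:
\begin{equation}\label{eq:fast}
A=e^{hF},\quad Q=\int_0^he^{tF}Q_ce^{tF'}dt,\quad R=h^{-1}I .
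\end{equation}
Here $Q_c>0$, $C\ne0$ and $(F,C)$ is detectable. A general $R=R_c/h$ reduces to this by a change of output coordinates. We start the local filter in steady state, $\Sigma_0^-=\Sigma^-$. Constants, including those in $O(\cdot)$, may depend on $F,C,Q_c,\lambda$, but not on $h$ or $\gamma$.

Let $\Sigma_c>0$ be the stabilizing solution of
\[
F\Sigma_c+\Sigma_cF'+Q_c=\Sigma_cC'C\Sigma_c ,
\]
so that $F_c=F-\Sigma_cC'C$ is Hurwitz. The implicit function theorem, applied to the discrete Riccati equation divided by $h$, gives $\Sigma=\Sigma_c+O(h)$. Consequently
\begin{align}
\Sigma^--\Sigma&=h\Sigma_cC'C\Sigma_c+O(h^2),\label{eq:inc}\\
\Phi:=(I-h\Sigma C'C)A&=I+hF_c+O(h^2).\label{eq:Phi}
\end{align}

\begin{theorem}\label{thm:lower}
There is $c>0$ such that the following hold for system \eqref{eq:fast}, all sufficiently small $h$ and all $0<\gamma\le1/2$.
\begin{enumerate}
\item Every memoryless schedule of rate at most $\gamma$ has $\mathcal D\ge c$.
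\item Every schedule of rate at most $\gamma$ has $\mathcal D\ge c\min(1,h/\gamma)$. This remains true if a packet may contain any function of the sensor's data.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
1) As $h\to0$, $\Sigma[R/\rho(1/2)]$ tends to the stabilizing solution of the continuous Riccati equation with $C'C$ replaced by $\rho(1/2)C'C$. This solution is at least $\Sigma_c$, and differs from it because $C\Sigma_c\ne0$. Apply Theorem~\ref{thm:memoryless}.

2) By \eqref{eq:indep}, $\mathcal D$ is the upper limit of the averages of $\E|\check x_k-\hat x_k|^2$. Divide time into windows of length $N=\lfloor\min(1/(2\gamma),1/h)\rfloor$. Consider the window $t+1,\dots,t+N$. Let $B$ be the event that it contains no transmission, and let $p=\Pr(B\mid\mathcal F_t)$. On $B$, each estimate $\hat x_{t+i}$ in the window equals an $\mathcal F_t$-measurable vector.

Given $\mathcal F_t$, the vector $\check x_{t+i}$ is Gaussian with covariance $\sum_{j<i}A^j(\Sigma^--\Sigma)(A')^j$. By \eqref{eq:inc} and $hi\le1$, some coordinate has variance $v\ge c_1hi$, with $c_1>0$ constant. Its density is at most $(2\pi v)^{-1/2}$. Under this density bound, the second moment of a mass $p$ about a given point is least when the mass fills an interval of length $p\sqrt{2\pi v}$ centered there. Therefore
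\[
\E\big[|\check x_{t+i}-\hat x_{t+i}|^2\mathbf 1_B\mid\mathcal F_t\big]\ge\tfrac{\pi}{6}c_1hi\,p^3 .
\]
The average of $\E p$ over the windows is asymptotically at least $1-N\gamma\ge1/2$. Jensen's inequality gives $\mathcal D\ge\pi c_1hN/96$.
\end{IEEEproof}

\section{Design of Event Parameter}\label{sec:design}

We now attain the bound of Theorem~\ref{thm:lower} with raw measurements and the exact filter of Theorem~\ref{thm:filter}.

\begin{theorem}\label{thm:design}
Consider system \eqref{eq:fast} and any $\lambda\in(0,1]$. There is a constant $\kappa$ such that, whenever $\kappa h\le\gamma\le1$, some schedule that uses only residual triggers has rate at most $\gamma$ and satisfies
\[
\limsup_{k\to\infty}\E\tr(P_k-\Sigma)\le\kappa h/\gamma .
\]
\end{theorem}

Thus the least excess error is of order $h/\gamma$ throughout $\kappa h\le\gamma\le1/2$, and a schedule of Kalman type attains this order. If $F$ is Hurwitz, never transmitting gives $\mathcal D=O(1)$, so the order $\min(1,h/\gamma)$ is sharp for all $\gamma\le1/2$.

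The design improves one output coordinate at a time. Let $e_1,\dots,e_m$ be the coordinate vectors, with indices read modulo $m$.

\begin{lemma}\label{lem:attempt}
Let $R=h^{-1}I$, $1\le b\le mN$ and $W_i=I+(b-1)e_ie_i'$. If
\begin{equation}\label{eq:feas}
G_k\ge2bh\,C'C,
\end{equation}
then there is a residual trigger with $\tilde R_k^{-1}=hW_i$ that transmits with probability exactly $(2mN)^{-1/2}$.
\end{lemma}

The schedule depends on an integer $N\ge2$ and on constants $\tau\ge1$, $\kappa_1$, $\kappa_2$. Let $L$ be the least multiple of $mN$ with $hL\ge\tau$, and set
\[
\varepsilon=\kappa_2hN,\qquad b=(1-\varepsilon)mN-m+1 .
\]
We take $hN$ so small that $\varepsilon\le1/2$ and $hL\le2\tau$. Then $1\le b\le mN$, and
\begin{equation}\label{eq:round}
W_1+\dots+W_m=(1-\varepsilon)mN\,I .
\end{equation}
So $m$ packets carry the information of $mN$ measurements, except for a fraction $\varepsilon$. This fraction is held in reserve to keep \eqref{eq:feas} true. The rules are as follows.
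\begin{enumerate}
\item Time is divided into epochs of $L$ steps. The sensor is silent during the first epoch.
\item In each later epoch, number the steps $1,\dots,L$. Request $i$, with weight $W_i$, opens at step $(i-1)N+1$, for $1\le i\le L/N$.
\item If a request is open, the sensor applies Lemma~\ref{lem:attempt} with the weight of the oldest open request, and an arrival closes that request. Otherwise it is silent.
\item Let $n_j$ be the number of requests open at step $j$. If $n_1+\dots+n_j>\kappa_1L$, the epoch is \emph{aborted}: the sensor is silent from step $j$ to its end. Requests still open at the end of an epoch are discarded.
\end{enumerate}
All of these choices are determined by past arrivals, and silence is the case $\alpha_k=0$ of \eqref{eq:res}. Let $B_k$ be the weight of the request closed at step $k$, or $0$ if there is none. Theorem~\ref{thm:filter} gives
\begin{equation}\label{eq:info}
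P_k^{-1}=\Psi(P_{k-1}^{-1})+hC'B_kC .
\end{equation}

Three lemmas control this recursion. The first shows that the schedule is well defined.

\begin{lemma}\label{lem:feas}
Given $\tau$ and $\kappa_1$, there is $\kappa_2$ such that, for all sufficiently small $hN$, condition \eqref{eq:feas} holds at every step after the first epoch, whatever the arrivals.
\end{lemma}

In the other two we fix an epoch after the first and use its own step numbers. Step $0$ is the last step of the preceding epoch. Define
\[
U_j=h\sum_{l=1}^j(I-B_l),\qquad\Delta_k=\|U_k\|+h\sum_{l=1}^L\|U_l\| ,
\]
and $D_k=P_k-\Sigma\ge0$. On every sample path, $U_j$ and $\Delta_k$ are $O(1)$.

\begin{lemma}\label{lem:queue}
There are $N_0$ and $\kappa_1$, not depending on $\tau$ or $\kappa_2$, with the following property. If $N\ge N_0$ and \eqref{eq:feas} holds at every attempt, then $\Delta_k$ is independent of the earlier epochs, and $\E\Delta_k=O(hN)$ uniformly for $1\le k\le L$.
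\end{lemma}

\begin{lemma}\label{lem:error}
On every sample path, for $1\le k\le L$,
\[
\|D_k\|\le\big(\|\Phi^k\|+O(\Delta_k)\big)^2\|D_0\|+O(\Delta_k).
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:design}]
By \eqref{eq:Phi}, $\|\Phi^k\|=O(e^{-chk})$ for some $c>0$ and all small $h$. Choose $\tau$ so that $\|\Phi^L\|^2\le1/2$. Next choose $N_0\ge2$ and $\kappa_1$ by Lemma~\ref{lem:queue}, and then $\kappa_2$ by Lemma~\ref{lem:feas}. Take $N=\max(N_0,\lceil1/(\lambda\gamma)\rceil)$. Then $hN=O(h/\gamma)$, which is as small as required when $\kappa$ is large.

There are at most $L/N$ arrivals in an epoch, and $\E\delta_k=\lambda\E\gamma_k$. So the rate is at most $1/(\lambda N)\le\gamma$.

Since $\Delta_L$ is bounded and independent of $D_0$, Lemmas~\ref{lem:queue} and~\ref{lem:error} give
\[
\E\|D_L\|\le\big(\tfrac12+O(hN)\big)\E\|D_0\|+O(hN).
\]
For small $hN$ the first factor is at most $3/4$. Iterating over the epochs shows that $\E\|D_0\|=O(hN)$ in all sufficiently late epochs. The same two lemmas extend this bound to every step of those epochs.
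\end{IEEEproof}

\section{Examples}\label{sec:ex}

For a random walk, simpler designs suffice and the constants are explicit. Let $A=C=R=1$, let $Q>0$ be arbitrary, and let $\Sigma_0^-=\Sigma^-$. For $0<\theta\le1$, the \emph{$\theta$-trigger} is \eqref{eq:res} with $\alpha_k=1$ and $Z_k=(\theta^{-1}-1)/V_k$. If $V_k=0$, take $\alpha_k=\sqrt\theta$ and $Z_k=0$ instead. In both cases the sensor transmits with probability $\sqrt\theta$.

\begin{proposition}\label{prop:walk}
\begin{enumerate}
\item For $\gamma<\lambda/2$, using the $\gamma^2$-trigger at every step gives rate $\gamma$ and
\[
\mathcal D\le\frac{2Q}{\gamma(\lambda-2\gamma)} .
\]
\item For fixed $\lambda<1$, the infimum of $\mathcal D$ over all schedules of Kalman type with rate at most $\gamma$ is
\[
(1+o(1))\frac{Q}{2\lambda\gamma}\qquad(\gamma\to0),
\]
uniformly in $Q$. The upper bound also holds for $\lambda=1$.
\end{enumerate}
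\end{proposition}

\begin{IEEEproof}
Put $P=P_k^-$ and $u_k=P-\Sigma=D_{k-1}+Q$, with $D_{-1}=0$. Under the $\theta$-trigger, $\tilde R_k\le\theta+1/G_k=\theta+P\Sigma/u_k$. Also $P^2\ge(\Sigma^-)^2=Q(1+\Sigma^-)\ge Q$. So $D_k=u_k-\delta_kd_k$, where
\begin{equation}\label{eq:drop}
u_k\ge d_k=\frac{P^2}{P+\tilde R_k}\ge\frac{P^2}{\theta+P^2/u_k}\ge\frac{u_k}{1+\theta u_k/Q}.
\end{equation}

1) We have $D_k^2\le u_k^2-\delta_kd_ku_k$ and $D_{k-1}^2\ge u_k^2-2Qu_k$. Summing over $k<T$ gives $\lambda\gamma\sum\E d_ku_k\le2Q\sum\E u_k$. Let $\bar u$ be the average of $\E u_k$ over $k<T$. The function $u^2/(1+\gamma^2u/Q)$ is convex, so \eqref{eq:drop} gives $\lambda\gamma\bar u\le2Q+2\gamma^2\bar u$. Since $D_k\le u_k$, the claim follows.

2) Call the time since the last arrival the \emph{age}, counting time $-1$ as an arrival. By Theorem~\ref{thm:complete}, there is no update without an arrival, so $D_k$ is at least $Q$ times the age. If $T$ steps contain $\nu$ arrivals, the ages sum to at least $T^2/(2\nu+2)-T/2$. Jensen's inequality gives $\mathcal D\ge Q/(2\lambda\gamma)-Q/2$.

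For the upper bound, let $N=\lceil1/(\lambda\gamma)\rceil$. At the $t$th step after an arrival, stay silent if $t\le N$. Otherwise use $\sqrt\theta=N^{1/4}/(t+\sqrt N)$. By \eqref{eq:drop} and induction, $D_k\le\theta u_k^2/Q\le Q\sqrt N$ at every arrival. The gaps $s$ between arrivals are i.i.d., exceed $N$, and satisfy
\[
\Pr(s>t)\le\Big(\frac{N+\sqrt N+1}{t+\sqrt N+1}\Big)^{\lambda N^{1/4}}\qquad(t\ge N).
\]
Hence the rate is at most $\gamma$, and $s/N\to1$ in mean square. The renewal reward theorem gives $\mathcal D\le Q\sqrt N+Q\,\E s^2/(2\E s)=(1+o(1))QN/2$.
\end{IEEEproof}

For comparison, $\Sigma[W]$ solves $X^2+QX=QW$. Theorem~\ref{thm:memoryless} therefore shows that every memoryless schedule has mean squared error at least $\Sigma/\sqrt{\rho(\lambda\gamma)}$. For $Q=10^{-6}$ and $\lambda=1$, the two results give these bounds on the ratio of the error to $\Sigma$:
\begin{center}
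\begin{tabular}{c|cc}
rate & any memoryless schedule & $\gamma^2$-trigger\\\hline
$0.10$ & $\ge1.50$ & $\le1.03$\\
$0.02$ & $\ge2.63$ & $\le1.11$
\end{tabular}
\end{center}
If $\gamma\to0$ and $Q=o(\gamma^2)$, the ratio tends to infinity for every memoryless schedule and to $1$ for the residual trigger.

\section{Conclusion}

Innovation triggers and residual triggers account for all schedules of Kalman type. The residual trigger keeps the estimator exact under packet drops. Under fast sampling it achieves the optimal order of excess error, so changing the packet contents or using a nonlinear estimator can gain at most a constant factor. The cost is a Kalman filter at the sensor, together with acknowledgments if the channel is lossy.

We have not determined the best constants in Theorems~\ref{thm:lower} and~\ref{thm:design}, nor the optimal order when $F$ is not Hurwitz and $\gamma<\kappa h$. Theorem~\ref{thm:complete} does not classify schedules whose posterior covariance depends on the value just received, although Theorem~\ref{thm:lower} applies to them.

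\section*{Appendix}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:decomp}]
Condition on $\I_{k-1}$. By \eqref{eq:indep}, $\check x_{k-1}$ is Gaussian. The local innovation $y_k-CA\check x_{k-1}$ is Gaussian and independent of $\mathcal F_{k-1}$. The pair $(\check x_k,y_k)$ is a linear function of these two vectors, so \eqref{eq:indep} gives joint Gaussianity with $x_k$. For $k=0$ this is immediate.

Drop the index and write $P=P_k^-$. Since $P\ge\Sigma_k^-$, we have $G\ge C'R^{-1}C$, and hence $CG^+G=C$. Let $g=\Sigma_k^{-1}(\check x-\hat x^-)$. By \eqref{eq:indep},
\[
\Cov(\check x)=\Cov(\check x,x)=P-\Sigma_k,\quad\Cov(\check x,z)=PC' .
\]
Substituting $\Sigma_k^{-1}=G+P^{-1}$ gives
\begin{gather*}
\Cov(g)=GPG+G,\qquad\Cov(g,x)=GP,\\
\Cov(g,z)=(GP+I)C' .
\end{gather*}
Thus $g$ is nondegenerate on $\ran G$ and $g=G\eta$, which proves 1). Moreover,
\[
\Cov(C\eta,x)=CP,\quad\Cov(C\eta)=CPC'+CG^+C',
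\]
which proves 3). Finally, $\Cov(g,C\eta)=\Cov(g,z)$ and $\Cov(x,C\eta)=\Cov(x,z)$. So $r$ is uncorrelated with $(x,\eta)$, and $\Cov(r)=\Cov(z)-\Cov(C\eta)=V$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:tilt}]
The reweighted law is absolutely continuous, so it is nondegenerate on the same space. Hence $t$, being proportional to a ratio of Gaussian densities, is the exponential of a quadratic polynomial. This polynomial is at most $0$. Its quadratic part is therefore nonpositive and it attains its maximum, which gives the stated form. The Gaussian integral of $t$ is largest when the mean is $u_0$, and then equals $\alpha\det(I+\tilde\Pi^{-1}\Lambda)^{-1/2}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:attempt}]
Condition \eqref{eq:feas} implies $CG_k^+C'\le I/(2bh)$, so $hV_k\ge(1-1/(2b))I$. Let $\tilde V=V_k-h^{-1}(1-1/b)e_ie_i'$. Then $0<\tilde V\le V_k$, and
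\[
\frac{\det\tilde V}{\det V_k}\ge1-\frac{1-1/b}{1-1/(2b)}=\frac1{2b-1}\ge\frac1{2mN}.
\]
Take $Z_k=\tilde V^{-1}-V_k^{-1}\ge0$. By \eqref{eq:Rt}, $\tilde R_k=R-V_k+\tilde V=(hW_i)^{-1}$. By \eqref{eq:prob}, the transmission probability is $\alpha_k(\det\tilde V/\det V_k)^{1/2}$. This equals $(2mN)^{-1/2}$ for some $\alpha_k\le1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:feas}]
We use absolute time and induction on $k\ge L$, so that \eqref{eq:info} holds before time $k$. The constants in this proof do not depend on $\kappa_2$.

\emph{Step 1: a linear bound on $G_k$.} For $J=\Sigma^{-1}$, the minimizer in \eqref{eq:var} is $u=Mx$, with $M=\Sigma A'(\Sigma^-)^{-1}$. Using this $u$ for any other $J$ gives
\[
\Psi(J)\le\Psi(\Sigma^{-1})+M'(J-\Sigma^{-1})M .
\]
Together with \eqref{eq:info}, this yields, for $1\le j\le k$,
\[
G_j\ge hC'C+M'(G_{j-1}-hC'B_{j-1}C)M ,
\]
and $G_0=hC'C$. Fix $x$, and put $g_j=CM^{k-j}x$ and $\mathcal E=h\sum_{j=0}^k|g_j|^2$. Iteration gives
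\begin{equation}\label{eq:Glin}
x'G_kx\ge\mathcal E-h\sum_{j<k}g_j'B_jg_j .
\end{equation}

\emph{Step 2: regularity of $g_j$.} We claim that, for some constant $c>0$ and all $j\le k$,
\begin{equation}\label{eq:reg}
|g_j|+h^{-1}|g_j-g_{j-1}|=O\big(e^{-ch(k-j)}\sqrt{\mathcal E}\big).
\end{equation}
The matrix $M'$ is similar to $A\Sigma(\Sigma^-)^{-1}=A(I-h\Sigma C'C)$, and hence to $\Phi$. By \eqref{eq:Phi}, the characteristic polynomial of $H=(M-I)/h$ tends to that of $F_c$. For a row $C_i$ of $C$, let
\[
\omega_l=(C_iM^lx,\ C_iHM^lx,\ \dots,\ C_iH^{n-1}M^lx)' .
\]
By the Cayley--Hamilton theorem, $\omega_{l+1}=(I+hH^\flat)\omega_l$, where $H^\flat$ is the companion matrix of that polynomial. It converges to a Hurwitz companion matrix. Therefore $|\omega_l|$ and $h^{-1}|\omega_{l+1}-\omega_l|$ are $O(e^{-chl}|\omega_0|)$.

A companion system is observable from its first coordinate. The quadratic form $\omega_0\mapsto h\sum_{l<1/h}|C_iM^lx|^2$ thus converges to a positive definite observability Gramian on $[0,1]$. Since $k\ge L\ge1/h$, we get $|\omega_0|^2=O(\mathcal E)$. This proves \eqref{eq:reg}.

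It follows that, for $a\le d\le k$ and any matrix $W$,
\begin{equation}\label{eq:shift}
|g_d'Wg_d-g_a'Wg_a|=O\big(\|W\|h(d-a)e^{-ch(k-d)}\mathcal E\big).
\end{equation}

\emph{Step 3: comparison with a Riemann sum.} Divide the time after the first epoch into \emph{rounds} of $mN$ steps. In each round $m$ requests open, and their weights satisfy \eqref{eq:round}.

In the sum in \eqref{eq:Glin}, move each closed request from its closing time to the first step of the round in which it opened. By rule 4), the displacements within one epoch total at most $(\kappa_1+m)L$. We have $\|W_i\|\le mN$ and $hL\le2\tau$, and the exponential factors in \eqref{eq:shift} are summable over the epochs. So the move changes $h\sum_jg_j'B_jg_j$ by $O(hN)\mathcal E$. Adding the requests that have not been closed can only increase the result. Hence
\[
h\sum_{j<k}g_j'B_jg_j\le(1-\varepsilon)hmN\sum_a|g_a|^2+O(hN)\mathcal E ,
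\]
where $a\le k$ runs over the first steps of the rounds.

For a round completed by time $k$, replace $mN|g_a|^2$ by the sum of $|g_j|^2$ over that round. By \eqref{eq:shift}, the total error is $O(h^2N^2)\mathcal E\sum_{l\ge0}e^{-chmNl}=O(hN)\mathcal E$. At most one round is incomplete, and it contributes $O(hN)\mathcal E$ by \eqref{eq:reg}. Thus \eqref{eq:Glin} gives
\[
x'G_kx\ge\big(\kappa_2hN-O(hN)\big)\mathcal E .
\]
On the other hand, $2bh|Cx|^2=2bh|g_k|^2=O(hN)\mathcal E$. So \eqref{eq:feas} holds for a large enough $\kappa_2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:queue}]
Given the past, each attempt results in an arrival with probability $\lambda(2mN)^{-1/2}$. The rules use only the arrivals of the current epoch, so the arrival patterns of different epochs are independent.

Let $\nu=L/N$. Consider the same queue with no abort and no end of epoch. It agrees with the true queue until one of these occurs. Its service times $s_i$ are i.i.d. geometric with mean $\sqrt{2mN}/\lambda=o(N)$. We can thus choose $N_0$ so that $\E e^{s_i/N}\le2$ for $N\ge N_0$.

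The number $\ell_i$ of steps at which request $i$ is open obeys Lindley's recursion $\ell_i=(\ell_{i-1}-N)_++s_i$, with $\ell_0=0$. Unrolling it gives
\[
\frac{\ell_i}N\le1+\sum_{q=1}^iX_{i,q},\quad X_{i,q}=\Big(\frac{s_{i-q+1}+\dots+s_i}N-q\Big)_+ .
\]
Since $(t)_+^2\le e^t$, we have $\E X_{i,q}^2\le(2/e)^q$. In particular $\E(\ell_i/N)^2=O(1)$. Requests open $N$ steps apart, so Markov's inequality shows that the expected queue length at any step is $1+O(\sum_{l\ge1}l^{-2})=O(1)$.

The variables $X_{i,q}$ and $X_{i',q}$ are independent when $|i-i'|\ge q$. Hence $\sum_{i\le\nu}X_{i,q}$ has variance at most $2q\nu(2/e)^q$. Summing the means and the standard deviations over $q$, we find that $\Xi=\sum_{i\le\nu}\sum_qX_{i,q}$ has mean at most $c_2\nu$ and variance at most $c_2\nu$, for an absolute constant $c_2$. An abort implies $\sum_{i\le\nu}\ell_i>\kappa_1L$, and hence $\Xi>(\kappa_1-1)\nu$. With $\kappa_1=c_2+2$, Chebyshev's inequality bounds its probability by $c_2/\nu=O(hN)$.

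By \eqref{eq:round}, the requests opened by step $j$ have total weight $(1-\varepsilon)jI+O(N)$. If there is no abort, it follows that
\[
\|U_j\|\le\varepsilon hj+O(hN)(1+n_j).
\]
If there is an abort, $\|U_j\|=O(1)$. Therefore $\E\|U_j\|=O(hN)$, and $\E\Delta_k=O(hN)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:error}]
The Kalman gain is optimal among all gains. By \eqref{eq:info}, for any vectors $p$ and $f$,
\begin{equation}\label{eq:joseph}
p'P_jp\le q'P_j^-q+hf'B_jf,\qquad q=p-hC'B_jf .
\end{equation}
For the local filter, with $\Sigma,\Sigma^-,I$ in place of $P_j,P_j^-,B_j$, equality holds at $f=C\Sigma p$.

Fix a unit vector $p_k=\bar p_k=p$. For $j=k,\dots,1$, put $f_j=C\Sigma\bar p_j$ and
\begin{align*}
\bar q_j&=\bar p_j-hC'f_j,&\bar p_{j-1}&=A'\bar q_j=\Phi'\bar p_j,\\
q_j&=p_j-hC'B_jf_j,&p_{j-1}&=A'q_j .
\end{align*}
Combining \eqref{eq:joseph} with the time update at each step gives
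\begin{align}
p'P_kp&\le p_0'P_0p_0+\sum_{j=1}^k\big(q_j'Qq_j+hf_j'B_jf_j\big),\label{eq:rem}\\
p'\Sigma p&=\bar p_0'\Sigma\bar p_0+\sum_{j=1}^k\big(\bar q_j'Q\bar q_j+h|f_j|^2\big).\label{eq:loc}
\end{align}
The recursions also give
\[
q_j-\bar q_j=\sum_{l=j}^k(A')^{l-j}C'(U_l-U_{l-1})f_l .
\]
Within an epoch, $(A')^{l-j}$ and $f_l$ are bounded and have increments $O(h)$ in $l$. Summation by parts, with $U_0=0$, therefore yields
\begin{gather*}
|q_j-\bar q_j|=O(\Delta_k+\|U_{j-1}\|),\qquad|p_0-\bar p_0|=O(\Delta_k),\\
h\sum_{j=1}^kf_j'(I-B_j)f_j=O(\Delta_k).
\end{gather*}
In particular all these vectors are bounded. Since $Q=O(h)$, the sums in \eqref{eq:rem} and \eqref{eq:loc} differ by $O(\Delta_k)$. So do $p_0'\Sigma p_0$ and $\bar p_0'\Sigma\bar p_0$. Subtracting \eqref{eq:loc} from \eqref{eq:rem} gives
\[
p'D_kp\le p_0'D_0p_0+O(\Delta_k).
\]
Finally, $|p_0|\le\|\Phi^k\|+O(\Delta_k)$. Maximizing over $p$ proves the lemma.
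\end{IEEEproof}

\end{document}
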